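\documentclass[11pt]{article}
\usepackage[margin=.85in]{geometry}
\usepackage{amsmath, amsthm, amssymb}
\usepackage{thmtools, thm-restate}
\usepackage[mathscr]{euscript}
\usepackage[round]{natbib}
\usepackage[shortlabels]{enumitem}
\usepackage[title]{appendix}
\usepackage[hidelinks]{hyperref}
\renewcommand\appendixname{Supplement}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}

\newcommand{\F}{\mathscr{F}}
\newcommand{\G}{\mathbb{G}}
\newcommand{\Pm}{\mathbb{P}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\BL}{\mathrm{BL}}
\newcommand{\toP}{\xrightarrow{P_0^*}}
\newcommand{\toW}{\underset{W}{\overset{P_0^*}{\leadsto}}}
\newcommand{\oW}{o_{P_W^*}}

\title{A short proof of bootstrap consistency for asymptotically linear estimators based on machine learning}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

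\begin{abstract}
The bootstrap is often used to attach confidence intervals to estimators whose nuisance functions are fit by machine learning. \citet{tang2024} justified this practice with a general theorem on conditional asymptotic linearity. The usual arguments for such results go through continuity of the sample paths of the Brownian bridge, or through asymptotic equicontinuity. In this article, we prove their theorem at full strength without using either. We compare the bootstrap process with the nearest of $m$ independent copies of its limit. The triangle inequality then gives a deterministic bound, which applies to an estimated influence function however it depends on the bootstrap sample. The complete proof takes about a page and cites no theorem from empirical process theory. The argument also covers other resampling schemes and non-Gaussian limits.
\end{abstract}

\section{Introduction}

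Many statistical parameters can only be estimated after first estimating a regression function, a density, or another infinite-dimensional nuisance. If the parameter is smooth and the nuisance estimator is accurate enough, the resulting estimator can behave to first order like the sample mean of an influence function. The bootstrap \citep{efron1979} yields valid inference when the bootstrap estimator has a matching expansion given the data. \citet[Section~3.2]{tang2024} established this expansion under three high-level conditions, which leave the estimator, the nuisance learner, and the bootstrap sampling distribution unspecified.

The difficulty in their theorem lies in one term, $\G_n^*(\phi_n^*-\phi_0)$. Here $\G_n^*$ is the bootstrap empirical process and $\phi_n^*$ estimates the influence function $\phi_0$. Both may be computed from the same bootstrap sample, so a variance calculation does not apply directly. In addition, neither is assumed to be measurable in the bootstrap randomness.

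Terms of this type have been studied by many authors. The prototype is Lemma~19.24 of \citet{vdv1998}, which combines the continuous mapping theorem with continuity of the sample paths of the Brownian bridge; see also \citet{vdvw2007}. \citet{tang2024} proved a bootstrap version by approximating an indicator of the local modulus of continuity with a monotone sequence of Lipschitz functions, again relying on path continuity. \citet{bucher2019} related conditional weak convergence to joint unconditional convergence of bootstrap replicates. More recently, \citet{tran2026} gave a conditional version of Lemma~19.24 for triangular arrays, and \citet{linhan2026b} characterized convergence of generative bootstrap processes by finite-dimensional convergence and conditional equicontinuity, under standing measurability assumptions. \citet{linhan2026a} avoided Donsker conditions by studying cross-fitted estimators with the nuisance held fixed.

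The shortest route we know from existing results treats the truncated modulus of continuity as a Lipschitz test function, in the manner of \citet[Chapter~10]{kosorok2008}, and then cites path continuity of tight Gaussian processes. That route leaves the substance to the citation. The standard proof of path continuity first builds an auxiliary semimetric from compact sets, and then transfers continuity to the standard deviation semimetric \citep[Theorem~1.5.7 through Example~1.5.10]{vdvw1996}.

In this article, we give a direct proof. Its main features are: (1) it uses no modulus of continuity, path regularity, approximation of indicators, or continuous mapping theorem; (2) it uses only tightness of the limit process and the variance of a single increment; and (3) it needs no measurability of the bootstrap quantities. The idea is that $\G_n^*$ is likely to be close to one of $m$ independent Brownian bridges when $m$ is large. These bridges are independent of $\phi_n^*$, so the variance calculation does apply to them.

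The theorem, the first-order expansion, and the final passage from linearity to weak convergence are those of \citet{tang2024}. Two further ideas are borrowed. Using independence to reduce an empirical process term to a variance is the principle behind sample splitting \citep{klaassen1987, chernozhukov2018}. Convergence of the nearest of $m$ independent copies is the nearest neighbor lemma of \citet{cover1967}, and it also underlies random quantization of Gaussian measures \citep{dereich2003, dereich2005}. Our contribution is to combine these ideas in Lemma~\ref{lemma: copies}, which we have not seen used for this purpose.

Section~\ref{sec: framework} fixes the setting and notation. Section~\ref{sec: results} states the theorem, the lemma behind it, and an extension. Section~\ref{sec: conclusion} contains closing remarks. All proofs appear in the Supplementary Material.

\section{Setting and bootstrap framework}\label{sec: framework}

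\subsection{Statistical setup}

We adopt the framework of \citet{tang2024}. The data $X_1,\dotsc,X_n$ are IID with law $P_0$ and empirical distribution $\Pm_n$, and $Pf$ stands for $\int f\,\mathrm{d}P$. A real parameter $T(\eta_0,P_0)$ is estimated by $T(\eta_n,\Pm_n)$, where $\eta_n$ estimates a nuisance $\eta_0$. The influence function $\phi_0$ satisfies $P_0\phi_0=0$ and $P_0\phi_0^2<\infty$.

For a class of functions $\F$, the space $\ell^\infty(\F)$ consists of the bounded maps $z:\F\to\R$, with norm $\|z\|_\F:=\sup_{f\in\F}|z(f)|$. For a metric space $\mathbb{D}$, the set of 1-Lipschitz maps from $\mathbb{D}$ to $[-1,1]$ is $\BL_1(\mathbb{D})$. A Borel measurable random element of $\mathbb{D}$ is \emph{tight} if, for each $\varepsilon>0$, it lies in some compact set with probability at least $1-\varepsilon$. The \emph{$P_0$-Brownian bridge} $\G_0$ is the centered Gaussian process with covariance $P_0(fg)-P_0f\,P_0g$. We write $a\wedge b:=\min\{a,b\}$.

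\subsection{Bootstrap notation}

The bootstrap sample $X_1^*,\dotsc,X_n^*$ is generated from the data and an independent random element $W_n$. Given the data, it is IID from an estimate $\hat P_n$ of $P_0$, such as $\Pm_n$ or a smoothed version of it. Its empirical distribution is $\Pm_n^*$, and $\G_n^*:=n^{1/2}(\Pm_n^*-\hat P_n)$. The bootstrap estimators $\eta_n^*$ of $\eta_0$ and $\phi_n^*$ of $\phi_0$ may depend on both samples in any way.

We write $E_W^*$ for outer expectation over $W_n$ with the data held fixed, that is, the infimum of the expectations of measurable majorants, and we set $P_W^*(A):=E_W^*1_A$. It is immediate from this definition that, on bounded maps, $E_W^*$ is monotone, subadditive, and positively homogeneous, and that it preserves constants. Hence Markov's inequality holds, as does
\begin{equation}\label{eq: outer}
    |E_W^*U-E_W^*V|\le E_W^*|U-V|.
\end{equation}
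We use no other property of $E_W^*$.

Convergence in outer probability over the data is denoted by $\toP$. The notation $Y_n=\oW(r_n)$ means that $P_W^*(|Y_n|\ge\varepsilon r_n)\toP0$ for all $\varepsilon>0$. Finally, $Z_n^*\toW G$ in $\mathbb{D}$ means that $G$ is tight and Borel measurable and that
\[
    \sup_{h\in\BL_1(\mathbb{D})}\left|E_W^*h(Z_n^*)-Eh(G)\right|\toP0.
\]

\section{General results}\label{sec: results}

\subsection{Conditional asymptotic linearity of the bootstrap estimator}

We define the centered and scaled bootstrap estimator $T_n^*$ and the remainder $R_n^*$ by
\begin{equation}\label{eq: expansion}
    T_n^*:=n^{1/2}\left[T(\eta_n^*,\Pm_n^*)-T(\eta_n,\hat P_n)\right]=\G_n^*\phi_n^*+n^{1/2}R_n^*.
\end{equation}
The conditions of \citet{tang2024} are as follows.

\begin{description}[style=multiline, labelindent=.9cm, leftmargin=2cm]
    \item[(B1)] For some class $\F$ of measurable real functions,
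    \begin{enumerate}[(a)]
        \item $\phi_0\in\F$ and $P_W^*(\phi_n^*\notin\F)\toP0$, and
        \item $\G_n^*\toW\G_0$ in $\ell^\infty(\F)$.
    \end{enumerate}
    \item[(B2)] $\|\phi_n^*-\phi_0\|_{L_2(P_0)}=\oW(1)$.
    \item[(B3)] $R_n^*=\oW(n^{-1/2})$.
\end{description}

Their main result, which we reprove, is the following.

\begin{restatable}[\citealp{tang2024}]{thm}{thmmain}\label{thm: main}
Under (B1)--(B3),
\[
    T(\eta_n^*,\Pm_n^*)=T(\eta_n,\hat P_n)+(\Pm_n^*-\hat P_n)\phi_0+\oW(n^{-1/2})
    \qquad\text{and}\qquad
    T_n^*\toW\G_0\phi_0 .
\]
\end{restatable}

We have written (B1)(a) in the form that the original proof uses. It is displayed there as $P_W^*(\phi_n^*\in\F)\toP1$. The two forms are equivalent whenever the event is measurable in $W_n$, which is always so for the empirical bootstrap. For non-measurable events the condition must be read as above, since otherwise the theorem is false (Supplement~\ref{supp: example}).

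\subsection{Comparison with independent copies of the limit}

We now introduce the test function on which the proof rests. Let $G$ be a tight, Borel measurable random element of $\ell^\infty(\F)$, and let $G_1,\dotsc,G_m$ be independent copies of $G$. For $z\in\ell^\infty(\F)$ and $f,g\in\F$, we define
\[
    h_m(z):=E\Big[1\wedge\min_{j\le m}\|z-G_j\|_\F\Big],\qquad
    \nu_m:=Eh_m(G),\qquad
    \kappa(f,g):=E\big[1\wedge|G(f)-G(g)|\big].
\]
Thus $h_m(z)$ is the expected truncated distance from $z$ to the nearest copy.

\begin{restatable}{lemma}{lemmacopies}\label{lemma: copies}
(i) Each $h_m$ belongs to $\BL_1(\ell^\infty(\F))$. (ii) For all $z\in\ell^\infty(\F)$ and $f,g\in\F$,
\[
    1\wedge|z(f)-z(g)|\le 2h_m(z)+m\,\kappa(f,g).
\]
(iii) As $m\to\infty$, $\nu_m\to0$.
\end{restatable}

Part (ii) separates the path $z$ from the index $f$. The copies have been integrated out, so the inequality is deterministic, and we may substitute $z=\G_n^*$ and $f=\phi_n^*$ regardless of dependence or measurability. Condition (B1)(b) then controls the first term on the right, and (B2) controls the second, because for $G=\G_0$,
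\begin{equation}\label{eq: variance}
    \kappa(f,g)\le\left[E(\G_0f-\G_0g)^2\right]^{1/2}=\left[\mathrm{Var}_{P_0}(f-g)\right]^{1/2}\le\|f-g\|_{L_2(P_0)}.
\end{equation}

Path continuity of the Brownian bridge is a consequence of Lemma~\ref{lemma: copies} rather than an input to it. Indeed, the supremum of $1\wedge|\G_0f-\G_0g|$ over pairs with $\|f-g\|_{L_2(P_0)}\le m^{-2}$ is a Lipschitz function of $\G_0$ and decreases in $m$. By (ii) and \eqref{eq: variance}, its mean is at most $2\nu_m+1/m$. It therefore tends to zero almost surely.

\subsection{Other resampling schemes and limit processes}

The argument makes no use of Gaussianity or of the way the bootstrap sample is drawn. The next result records this.

\begin{restatable}{cor}{corgeneral}\label{cor: general}
Suppose that $Z_n^*\toW G$ in $\ell^\infty(\F)$. Let $f_\infty\in\F$, and let $\rho$ be a semimetric such that $G(f)\to G(f_\infty)$ in probability as $\rho(f,f_\infty)\to0$ with $f\in\F$. If $P_W^*(f_n^*\notin\F)\toP0$ and $\rho(f_n^*,f_\infty)=\oW(1)$, then $Z_n^*(f_n^*)-Z_n^*(f_\infty)=\oW(1)$.
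\end{restatable}

Here $Z_n^*(f_n^*)$ may be defined arbitrarily when $f_n^*\notin\F$. Corollary~\ref{cor: general} contains the bootstrap version of Lemma~19.24 given by \citet{tang2024}, which assumes that almost all paths of the limit are uniformly $\rho$-continuous. We ask only for continuity in probability at one point. The corollary also applies to weighted and exchangeable bootstrap processes whenever they converge conditionally.

\section{Conclusion}\label{sec: conclusion}

We reduced the bootstrap consistency theorem of \citet{tang2024} to the triangle inequality, a variance bound, and a finite cover of a compact set. The conditions are unchanged, so the work of verifying them for a particular estimator remains the same. The proof yields an explicit bound, \eqref{eq: bound} below, for every sample size and every data set. Turning this bound into a rate would require quantitative versions of (B1)--(B3) and a rate for the random quantization error $\nu_m$, which we have not pursued.

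\clearpage

\begin{appendices}

\begin{center}
    {\bfseries\huge Supplementary Material}
\end{center}

\section{Proof of results in Section~\ref{sec: results}}

\lemmacopies*
\begin{proof}[\bfseries Proof of Lemma~\ref{lemma: copies}]
(i) The function $h_m$ is an average of 1-Lipschitz functions with values in $[0,1]$.

(ii) If $G_k$ is a copy nearest to $z$, then $|z(f)-z(g)|\le2\|z-G_k\|_\F+|G_k(f)-G_k(g)|$. Hence
\[
    1\wedge|z(f)-z(g)|\le2\Big[1\wedge\min_{j\le m}\|z-G_j\|_\F\Big]+\sum_{j=1}^m\big[1\wedge|G_j(f)-G_j(g)|\big],
\]
and we take expectations over the copies.

(iii) Let $\varepsilon>0$. By tightness, there are finitely many open balls $D_1,\dotsc,D_N$ of radius $\varepsilon/2$ whose union contains $G$ with probability at least $1-\varepsilon$. Put $p_i:=P(G\in D_i)$. A point $z\in D_i$ is within $\varepsilon$ of some copy unless all $m$ copies miss $D_i$, so $h_m(z)\le\varepsilon+(1-p_i)^m$. Outside the balls, $h_m\le1$. Therefore $\nu_m\le2\varepsilon+\sum_{i=1}^Np_i(1-p_i)^m$, and the sum tends to zero as $m\to\infty$.
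\end{proof}

\thmmain*
\begin{proof}[\bfseries Proof of Theorem~\ref{thm: main}]
We take $G=\G_0$ in Lemma~\ref{lemma: copies} and set
\begin{gather*}
    U_n:=1\wedge|T_n^*-\G_n^*\phi_0|,\qquad
    \Delta_n:=\sup_{h\in\BL_1(\ell^\infty(\F))}\left|E_W^*h(\G_n^*)-Eh(\G_0)\right|,\\
    A_{n,m}:=\{\phi_n^*\notin\F\}\cup\{\|\phi_n^*-\phi_0\|_{L_2(P_0)}\ge m^{-2}\}\cup\{n^{1/2}|R_n^*|\ge m^{-1}\}.
\end{gather*}
Outside $A_{n,m}$, we apply part (ii) with $(z,f,g)=(\G_n^*,\phi_n^*,\phi_0)$. Together with \eqref{eq: expansion} and \eqref{eq: variance}, this gives $U_n\le2h_m(\G_n^*)+2/m$. On $A_{n,m}$, we have $U_n\le1$. Taking $E_W^*$ and using part (i),
\begin{equation}\label{eq: bound}
    E_W^*U_n\le\left(2\nu_m+2/m\right)+\left(2\Delta_n+P_W^*(A_{n,m})\right).
\end{equation}
By part (iii), the first bracket is as small as we please for a large fixed $m$. For that $m$, the second bracket tends to zero in outer probability by (B1)--(B3). Hence $E_W^*U_n\toP0$, and Markov's inequality gives $T_n^*-\G_n^*\phi_0=\oW(1)$, which is the first claim.

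For $u\in\BL_1(\R)$, we have $|u(T_n^*)-u(\G_n^*\phi_0)|\le2U_n$, and $z\mapsto u(z(\phi_0))$ belongs to $\BL_1(\ell^\infty(\F))$. Thus, by \eqref{eq: outer},
\[
    \sup_{u\in\BL_1(\R)}\left|E_W^*u(T_n^*)-Eu(\G_0\phi_0)\right|\le2E_W^*U_n+\Delta_n\toP0.\qedhere
\]
\end{proof}

\corgeneral*
\begin{proof}[\bfseries Proof of Corollary~\ref{cor: general}]
By continuity in probability, for each $m$ there is $\delta_m>0$ such that $\kappa(f,f_\infty)\le m^{-2}$ for all $f\in\F$ with $\rho(f,f_\infty)<\delta_m$. Lemma~\ref{lemma: copies}(ii) then gives
\[
    E_W^*\big[1\wedge|Z_n^*(f_n^*)-Z_n^*(f_\infty)|\big]\le2E_W^*h_m(Z_n^*)+1/m+P_W^*(f_n^*\notin\F)+P_W^*\big(\rho(f_n^*,f_\infty)\ge\delta_m\big).
\]
For fixed $m$, the right-hand side tends to $2\nu_m+1/m$ in outer probability, by part (i) and the assumptions. This limit is arbitrarily small by part (iii), and Markov's inequality completes the proof.
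\end{proof}

\section{An example concerning condition (B1)(a)}\label{supp: example}

This example plays no part in the proofs above. It shows that, without measurability, $P_W^*(\phi_n^*\in\F)\toP1$ cannot replace the second half of (B1)(a).

Let $P_0$ be uniform on $[0,1]$, and let $W_n=(X_1^*,\dotsc,X_n^*)$ be IID uniform, so that $\hat P_n=P_0$. Take $T(\eta,P):=P\eta$, $\phi_0(x):=x-1/2$, $\eta_0=\eta_n:=\phi_0$, and $\F:=\{\phi_0\}$. Choose $A\subset[0,1]$ such that $A$ and its complement both have outer Lebesgue measure one, and set
\[
    \eta_n^*(x)=\phi_n^*(x):=\phi_0(x)+1\{X_1^*\notin A\}\,1\big\{x\in\{X_1^*,\dotsc,X_n^*\}\big\}.
\]
By Fubini's theorem, any measurable superset of $\{X_1^*\in A\}$ or of $\{X_1^*\notin A\}$ has probability one. In particular, $P_W^*(\phi_n^*\in\F)=1$. Condition (B1)(b) is the ordinary central limit theorem. Conditions (B2) and (B3) hold because $\phi_n^*=\phi_0$ almost everywhere and $R_n^*=P_0(\phi_n^*-\phi_0)=0$. However, $T_n^*-\G_n^*\phi_0=n^{1/2}1\{X_1^*\notin A\}$, which equals $n^{1/2}$ with outer probability one.

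\end{appendices}

\end{document}
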